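\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hf}{\tfrac12}

\title[Axial algebras of Monster type $(2\bt,\bt)$]{A short proof of the classification of $2$-generated axial algebras of Monster type $(2\bt,\bt)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchi, Mainardis and Shpectorov determined the non-symmetric $2$-generated primitive axial algebras of Monster type $(2\bt,\bt)$ over fields of characteristic different from $2$. We derive their theorem directly from the fusion law. The proof needs neither a computer nor the classification of the symmetric algebras.
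\end{abstract}

\maketitle

\section{Introduction}

The theory of axial algebras of Monster type $(\al,\bt)$ rests on a knowledge of the algebras generated by two axes. For $(\al,\bt)=(\frac14,\frac1{32})$ their study goes back to Norton~\cite{N96} and Sakuma~\cite{S} (see also~\cite{IPSS,HRS}), and for arbitrary parameters to Rehren~\cite{RT,R}. Such an algebra is called {\it symmetric} if one of its automorphisms interchanges the two generating axes. The symmetric algebras were classified by Yabe, Franchi, Mainardis and McInroy~\cite{Yabe,FM,FMM}. Franchi, Mainardis and Shpectorov~\cite{FMS} settled the non-symmetric case for $\al=2\bt$, and Turner~\cite{Turner} began the study of skew algebras. The classification for all $(\al,\bt)$ has since been completed in~\cite{FMMT}, a work that we know only through the account in~\cite{GS}.

Two constructions give non-symmetric algebras with $\al=2\bt$. The first is Joshi's algebra $Q_2(\bt)$~\cite{Joshi,DM}. It has a basis of idempotents $q_{-1},q_0,q_1,q_2$ with
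\begin{gather*}
q_0q_2=0,\qquad q_1q_{-1}=\bt(q_1+q_{-1}-q_0-q_2),\\
q_iq_{\pm1}=\bt q_i\pm\tfrac{\bt}{2}(q_1-q_{-1})\quad(i=0,2),
\end{gather*}
and its generating axes are $q_0$ and $q_1$. If $\bt=-\frac12$, the sum of the basis vectors spans an ideal, and we write $Q_2(-\frac12)^\times$ for the $3$-dimensional quotient.

The second occurs for $\bt=\frac13$ (see~\cite{RT,Turner}). The Matsuo algebra $3C(\frac13)$ has a basis of idempotents $b_{-1},b_0,b_1$, with $b_ib_j=\frac16(b_i+b_j-b_l)$ for $\{i,j,l\}=\{-1,0,1\}$. Its identity is $\one=\frac34(b_{-1}+b_0+b_1)$. With the generating axes $b_0$ and $\one-b_1$, this algebra is denoted by $3C(\frac23,\frac13)$. Outside characteristic $5$ the vectors $\one-b_i$ identify it with $3C(\frac23)$, which is the description used in~\cite{FMS}. In characteristic $5$ it is the algebra $3C(-1,2)$ of~\cite{Turner}.

We give a new proof of the main theorem of~\cite{FMS}.

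\begin{theorem}\label{main}
Let $\F$ be a field of characteristic different from $2$, and let $V$ be a $2$-generated primitive axial $\F$-algebra of Monster type $(2\bt,\bt)$. If $V$ is not symmetric, then either
\begin{enumerate}
\item $V\cong Q_2(\bt)$, or $\bt=-\frac12$ and $V\cong Q_2(-\frac12)^\times$; or
\item $\bt=\frac13$ and $V\cong 3C(\frac23,\frac13)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{FMS} finds the structure constants of a universal algebra by computer and solves a polynomial system to list the symmetric algebras. It then goes through the possible pairs of symmetric subalgebras of $V$. We replace these steps by one scalar identity, Proposition~\ref{key}. The list of symmetric algebras, which is not part of Theorem~\ref{main}, is neither used nor reproved. Every fact needed is proved below.

Section~\ref{basics} fixes the notation, and Section~\ref{relations} proves the identity. In Section~\ref{symmetric} we deduce that $V$ is symmetric whenever each generating axis has a non-zero $2\bt$-component with respect to the other. If one of these components vanishes, the multiplication table can be written down explicitly. This is done in Section~\ref{ns}, and it produces the algebras above.

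Several ingredients come from earlier work. The maps $\tau$ and $\sigma$ are due to Miyamoto~\cite{M}, and (F3) below is Seress's lemma (see~\cite{HRS}). The invariant elements $[i,j]$ and the formulas for their products with axes go back to~\cite{S,IPSS,R}. Lemmas~\ref{t}, \ref{seress} and~\ref{span} are counterparts of Lemmas~3.3--3.5 and Proposition~3.7 in the arXiv version of~\cite{FMS}, from which we also take the scalar $Z$. Lemma~3.10(2) of that version is a relation of the same kind as Proposition~\ref{key}, although it is not used there in this way. Lemma~\ref{jordan} is essentially a step in the classification for Jordan type~\cite{HRS2}.

\section{Basics}\label{basics}

Throughout, $\F$ is a field of characteristic different from $2$, and $1,0,2\bt,\bt$ are distinct elements of $\F$. Put
$$m:=1/\bt,\qquad k:=m-2.$$
Then $m$, $k$ and $k+1$ are all non-zero.

It is convenient to replace an axis $a$ by $e:=ma$, so that $e^2=me$ and the eigenvalues $1,0,2\bt,\bt$ become $m,0,2,1$. Let $V$ be a commutative $\F$-algebra, and write $V_\mu(e)$ for the $\mu$-eigenspace of $\ad_e\colon z\mapsto ez$. A non-zero idempotent $a$ is a {\it primitive axis of Monster type $(2\bt,\bt)$} if
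$$V=V_m(e)\oplus V_0(e)\oplus V_2(e)\oplus V_1(e),\qquad V_m(e)=\F e,$$
and the product $V_\mu(e)V_\nu(e)$ lies in the sum of the eigenspaces listed in position $(\mu,\nu)$ of the following table:
$$\begin{array}{|c||c|c|c|c|}
\hline
\star&m&0&2&1\\ \hline\hline
m&m&\emptyset&2&1\\ \hline
0&\emptyset&0&2&1\\ \hline
2&2&2&m,0&1\\ \hline
1&1&1&1&m,0,2\\ \hline
\end{array}$$
The table gives three facts.
\begin{enumerate}
\item[(F1)] The linear map $\tau$ that negates $V_1(e)$ and fixes the other eigenspaces pointwise is an automorphism of $V$.
\item[(F2)] The linear map $\sigma$ that negates $V_2(e)$ and fixes the other eigenspaces pointwise induces an automorphism of the subalgebra fixed by $\tau$.
\item[(F3)] If $u\in V_m(e)+V_0(e)$, then $\ad_u$ preserves each eigenspace. Hence $e(uz)=u(ez)$ for all $z\in V$.
\end{enumerate}
The maps $\tau$ and $\sigma$, and the projections onto the eigenspaces, are polynomials in $\ad_e$.

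From now on $V$ is generated by two such axes $a_0$ and $a_1$. Let $e_0:=ma_0$ and $e_1:=ma_1$, with associated automorphisms $\tau_0$ and $\tau_1$. Set $G:=\langle\tau_0,\tau_1\rangle$ and $\rho:=\tau_1\tau_0$. Define $e_i$ for all $i\in\Z$ by $e_{i+2}=\rho(e_i)$. Then $a_i:=\bt e_i$ is an axis, and its automorphism $\tau_i\in G$ maps $e_j$ to $e_{2i-j}$. Put
$$d_i:=e_{i+1}-e_{i-1},\qquad g_i:=e_{i+2}-e_{i-2}=d_{i-1}+d_{i+1},\qquad [i,j]:=e_ie_j-e_i-e_j.$$
The vector $[i,j]$ has no component in $V_1(e_i)$ or in $V_1(e_j)$, so it is fixed by $\tau_i$ and $\tau_j$. Consequently $G$ fixes
$$s:=[0,1],\qquad t:=[0,2],\qquad t':=[-1,1],$$
and $[i,i+1]=s$ for every $i$.

Let $\sigma$ be the map of (F2) for $e_0$, and let $\pi$ be the projection onto $V_2(e_0)$. Define the linear form $\ph$ by requiring that the component of $z$ in $V_m(e_0)$ be $\ph(z)a_0$. Thus $\ph(e_0)=m$, both $\pi$ and $\ph$ are $\tau_0$-invariant, and
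\begin{equation}\label{ad}
e_0z=\ph(z)e_0+2\pi(z)+\hf(z-\tau_0(z)).
\end{equation}
Set
$$p_j:=\ph(e_j)-1,\qquad v_j:=\pi(e_j),\qquad x_j:=\hf(e_j+e_{-j}).$$
We write $p,v,x$ for $p_1,v_1,x_1$, and we put $c:=kp-1$.

A prime denotes the object obtained by interchanging the roles of $a_0$ and $a_1$, that is, by replacing each $e_i$ with $e_{1-i}$. For example,
$$s'=s,\qquad x'=\hf(e_0+e_2),\qquad v'=\pi'(e_0),\qquad d_i'=-d_{1-i},\qquad g_i'=-g_{1-i}.$$
Every statement proved for all $V$ has a primed version. We may also apply any element of $G$ to a relation.

\begin{lemma}\label{first}
For all $i,j\in\Z$,
\begin{gather}
[0,j]=p_je_0+2v_j-x_j=p_je_0-\sigma(x_j),\label{sj}\\
e_0[0,j]=[0,j]+(kp_j-1)e_0+x_j,\label{esj}\\
\pi\big([0,i]e_j+[0,j]e_i\big)=2p_iv_j+2p_jv_i.\label{polar}
\end{gather}
Moreover, $\pi([0,j])=v_j$ and $\ph([0,j])=(k+1)p_j-1$.
\end{lemma}
\begin{proof}
Taking $z=e_j$ in~\eqref{ad} gives~\eqref{sj}, and hence the last assertion. Taking $z=[0,j]$ and eliminating $v_j$ by~\eqref{sj} gives~\eqref{esj}. In~\eqref{polar} we may replace $e_i,e_j$ by $x_i,x_j$, since $\pi$ is $\tau_0$-invariant. Now
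$$[0,i]x_j+[0,j]x_i=e_0(p_ix_j+p_jx_i)-\big(\sigma(x_i)x_j+x_i\sigma(x_j)\big).$$
The last bracket is fixed by $\sigma$, by (F2), so it is killed by $\pi$.
\end{proof}

In particular,
\begin{equation}\label{se}
se_i=s+ce_i+\hf(e_{i-1}+e_{i+1})\quad\text{for even $i$},
\end{equation}
and the same holds for odd $i$ with $c'$ in place of $c$. Therefore
\begin{equation}\label{sd}
sd_1=cd_1+\hf g_1,\qquad sd_0=c'd_0+\hf g_0.
\end{equation}

\section{The main identity}\label{relations}

Define
$$Z:=2p-kp',\qquad h:=2Zp-p_2.$$

\begin{lemma}\label{t}
We have $v_2=2Zv$ and
\begin{gather}
t=2Z(s+x)-x_2-he_0,\label{tt}\\
g_0+g_2=2Zg_1+2(1-h)d_1.\label{rec}
\end{gather}
\end{lemma}
\begin{proof}
By~\eqref{polar}, $\pi(se_1)=2pv$. By~\eqref{se}, $\pi(se_1)=kp'v+\hf v_2$. Hence $v_2=2Zv$, and~\eqref{sj} for $j=1,2$ gives~\eqref{tt}. Subtracting~\eqref{tt} from its image under $\tau_1$ gives~\eqref{rec}.
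\end{proof}

\begin{lemma}\label{jordan}
If $v_2=0$, then $g_0+g_2=2(1+p_2)d_1$ and $(2p_2+1)g_0=0$.
\end{lemma}
\begin{proof}
The vector $t=p_2e_0-x_2$ is fixed by $\tau_1$, which gives the first relation. Adding its image under $\rho^{-1}$ yields $e_4-e_{-4}=g_2+g_{-2}=2p_2g_0$. Hence~\eqref{esj}, translated to $e_2$ and $e_{-2}$, gives
$$tg_0=(kp_2-1)g_0+\hf(e_4-e_{-4})=(kp_2-1+p_2)g_0.$$
On the other hand, $e_0g_0=g_0$ and $x_2g_0=\frac m2g_0$, so $tg_0=(p_2-\frac m2)g_0$. Thus $k(p_2+\hf)g_0=0$.
\end{proof}

\begin{lemma}\label{seress}
The vector $u:=x-s$ satisfies $e_0u=(1-c)e_0$, and
\begin{equation}\label{et}
e_0t'=t'-2s^2+(4p-m-2)s+4px+(2kp'-1-h)e_0.
\end{equation}
\end{lemma}
\begin{proof}
We have $e_0x=e_0+x+s$ and $e_0s=s+ce_0+x$, which gives the first claim. So $u\in V_m(e_0)+V_0(e_0)$, and (F3) gives $e_0(ux)=u(e_0+x+s)$. This can be written as
\begin{equation}\label{ss}
s^2=x^2-e_0x^2+e_0(sx)+(1-c)e_0.
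\end{equation}
By the definition of $t'$ and by~\eqref{se},
\begin{equation}\label{xx}
2x^2=(m+2)x+t',\qquad sx=s+c'x+\hf(e_0+x_2).
\end{equation}
Hence $2\ph(sx)=2k(p+p'+pp')+p_2+m-3$. Also $\pi(sx)=2pv$, so
$$e_0(sx)=\ph(sx)e_0+2p(s+x-pe_0).$$
Substituting in~\eqref{ss}, we obtain
$$2s^2=t'-e_0t'-(m+2)(s+e_0)+4p(s+x-pe_0)+\big(2\ph(sx)+4-2kp\big)e_0.$$
The scalar multiples of $e_0$ on the right have total coefficient
$$2kp'-1+p_2-2p(2p-kp')=2kp'-1-h.\qedhere$$
\end{proof}

\begin{proposition}\label{key}
If $v\neq0$, then $h-h'=4(p-p')(1+Z)$.
\end{proposition}
\begin{proof}
We apply $\pi$ to the primed version of~\eqref{et}, namely
\begin{equation}\label{etp}
e_1t=t-2s^2+(4p'-m-2)s+4p'x'+(2kp-1-h')e_1.
\end{equation}
Put $w:=\hf(v+v_3)$. By~\eqref{se}, $\pi(se_2)=v+cv_2+w$. Using~\eqref{polar} and $p_2=2Zp-h$, we find that the left side of~\eqref{etp} is mapped to
$$2pv_2+2p_2v-\pi(se_2)=\big((8p-2kp)Z+2Z-1-2h\big)v-w.$$
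For the right side, we have $\pi(t)=2Zv$ and $\pi(x')=Zv$. The primed version of~\eqref{tt} gives
$$\pi(t')=\big(2Z'(1+Z)-h'\big)v-w.$$
By~\eqref{sj} and (F2), $s^2=\sigma((pe_0-x)^2)$, so~\eqref{xx} gives
$$2\pi(s^2)=8pv-2\pi(x^2)=(8p-m-2)v-\pi(t').$$
As $2Z'+4p'=8p'-2kp$, the right side of~\eqref{etp} is therefore mapped to
$$\big((8p'-2kp)(1+Z)-(8p-2kp)+2Z-1-2h'\big)v-w.$$
The difference of the two images is $\big(8(p-p')(1+Z)-2(h-h')\big)v$.
\end{proof}

\section{The symmetric case}\label{symmetric}

In this section we assume that $v\neq0$ and $v'\neq0$, and we prove that $V$ is symmetric.

\begin{lemma}\label{equal}
We have $p=p'$, $Z=Z'$, $h=h'$ and $p_2=p_2'$.
\end{lemma}
\begin{proof}
Adding Proposition~\ref{key} to its primed version gives
$$0=4(p-p')(Z-Z')=4m(p-p')^2.$$
So $p=p'$ and $Z=Z'$. Then $h=h'$ by Proposition~\ref{key}, whence $p_2=p_2'$.
\end{proof}

Thus~\eqref{se} holds for all $i$, and so does
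\begin{equation}\label{reci}
g_{i-1}+g_{i+1}=2Zg_i+2(1-h)d_i.
\end{equation}
Equality of the parameters is not yet symmetry. For other values of $(\al,\bt)$, a symmetric algebra can have non-symmetric quotients~\cite{MM}. The rest of the section shows that nothing similar happens here.

\begin{lemma}\label{cases}
At least one of the following holds:
\begin{enumerate}[\rm(a)]
\item there is $A\in\F$ such that $g_i=Ad_i$ for all $i$;
\item $p=Z=0$ and $h=\hf$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p=0$, then $Z=0$, $v_2=v_2'=0$ and $h=-p_2$. By Lemma~\ref{jordan} and its primed version, either (b) holds or all the $g_i$ vanish.

Let $p\ne0$. We compute $t'd_1$ in two ways. Subtracting~\eqref{et} from its image under $\tau_1$ gives
$$t'd_1=2pg_1+(2kp-1-h)d_1.$$
On the other hand, $t'=2Z(s+x')-\hf(e_{-1}+e_3)-he_1$. We have $x'd_1=\frac m2d_1$, $e_1d_1=d_1$ and $(e_{-1}+e_3)d_1=2d_1+[-1,2]-[0,3]$. With~\eqref{sd}, this gives
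$$t'd_1=Zg_1+\big(kZ(2p+1)-1-h\big)d_1+\hf\big([0,3]-[-1,2]\big).$$
Since $2p-Z=kp$, comparing the two expressions yields the case $i=1$ of
$$[i-1,i+2]-[i-2,i+1]=2kp\big(g_i+(k-2Z)d_i\big).$$
The other cases follow by priming and applying powers of $\rho$. Sum this relation over $i=j-1,j,j+1$. The left side becomes $[j,j+3]-[j-3,j]$, which is zero because $\tau_j$ fixes $[j,j+3]$. By~\eqref{reci}, the right side becomes
$$2kp\big((k+1)g_j+(k+2-2Z-2h)d_j\big).$$
As $kp(k+1)\neq0$, (a) holds.
\end{proof}

We construct the required automorphism through its graph in the algebra $V\times V$. For each vector $y$ defined above, put $\hat y:=(y,y')$. Thus $\hat e_i=(e_i,e_{1-i})$ and $\hat s=(s,s)$. The eigenspaces of $\ad_{\hat e_0}$ are the spaces $V_\mu(e_0)\times V_\mu(e_1)$, so (F2) and (F3) hold for $\hat e_0$, with $\hat\sigma:=\sigma\times\sigma'$.

By Lemma~\ref{equal}, the relations~\eqref{sj} and~\eqref{esj} for $j=1,2$, as well as \eqref{se}, \eqref{tt}, \eqref{et}, \eqref{xx} and~\eqref{reci}, have the same coefficients as their primed versions. So all of them hold with hats. Let $E$ be the span of the $\hat e_i$, and set
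$$W:=E+\F\hat s+\F\hat s^2,\qquad W_\mu:=W\cap\big(V_\mu(e_0)\times V_\mu(e_1)\big).$$
The automorphisms $f\colon(y,z)\mapsto(z,y)$ and $\theta\colon(y,z)\mapsto(\tau_1(z),\tau_0(y))$ fix $\hat s$, and they send $\hat e_i$ to $\hat e_{1-i}$ and $\hat e_{i+1}$, respectively. Hence they preserve $W$.

\begin{lemma}\label{span}
$W$ is a subalgebra of $V\times V$, with $W_2=\langle\hat v,\hat v_3\rangle$ and $W_1=\langle\hat d_0,\hat g_0\rangle$. In case {\rm(a)} we have
$$W_m=\F\hat e_0,\qquad W_2=\F\hat v,\qquad W_1=\F\hat d_0,\qquad\dim W_0\leq2.$$
\end{lemma}
\begin{proof}
By~\eqref{reci}, $E=\langle\hat e_{-2},\dots,\hat e_3\rangle$. By~\eqref{tt} and its primed version, $U:=E+\F\hat s$ contains $\hat t$ and is spanned by $\hat e_{-2},\dots,\hat e_2,\hat s,\hat t'$. So $\hat e_0U\subseteq W$, by~\eqref{se} and~\eqref{et}. Furthermore, $\hat u^2\in\hat s^2+U$ by~\eqref{xx}, and $\hat e_0\hat u^2=(1-c)^2\hat e_0$ by (F3) and Lemma~\ref{seress}. Hence $\hat e_0W\subseteq W$. It follows that $\hat\sigma(W)=W$ and, on applying powers of $\theta$, that $EW\subseteq W$.

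The $\hat\sigma$-invariant subspace $E+\hat\sigma(E)$ of $W$ contains $\hat s=p\hat e_0-\hat\sigma(\hat x)$. So it contains $U$, and therefore also $\hat\sigma((p\hat e_0-\hat x)^2)=\hat s^2$. Thus
$$W=E+\hat\sigma(E)=E+\hat\sigma(E_+),$$
where $E_+$ is the span of the $\hat x_j$. By (F2), $\hat\sigma(E_+)\hat\sigma(E_+)=\hat\sigma(E_+E_+)\subseteq W$. Hence $W$ is a subalgebra.

The last display also shows that $W_\mu$ is spanned by the $\mu$-components of $\hat e_0,\hat e_1,\hat e_2,\hat e_3$. In case (a), $\hat e_3=\hat e_{-1}+A(\hat e_2-\hat e_0)$ may be omitted. The remaining claims now follow from Lemma~\ref{equal}, from $\hat v_2=2Z\hat v$, and from~\eqref{reci}, which shows that $\hat e_3-\hat e_{-3}=\hat g_1+\hat g_{-1}-\hat d_0$ lies in $\langle\hat d_0,\hat g_0\rangle$.
\end{proof}

\begin{proposition}\label{sym}
If $v\neq0$ and $v'\neq0$, then $V$ is symmetric.
\end{proposition}
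\begin{proof}
Since $W$ contains $(e_0,e_1)$ and $(e_1,e_0)$, it projects onto both factors. Hence
$$K:=\{z\in V\mid(z,0)\in W\}=\{z\in V\mid(0,z)\in W\}$$
is an ideal of $V$. If $K=0$, then $W$ is the graph of an automorphism interchanging $a_0$ and $a_1$. Suppose that $K\neq0$. As an ideal, $K$ is the sum of its intersections with the eigenspaces of $\ad_{e_0}$, and likewise for $\ad_{e_1}$.

\smallskip
{\it Step 1: $G$ fixes $K$ pointwise.} Let $z\in K\cap V_1(e_0)$. By Lemma~\ref{span}, there are $\xi,\eta\in\F$ such that
$$z=\xi d_0+\eta g_0,\qquad 0=\xi d_1+\eta g_1.$$
In case (b), \eqref{reci} reads $g_{-1}+g_1=d_0$. Adding the second relation to its image under $\rho^{-1}$ then gives $\xi g_0+\eta d_0=0$. Applying $2(\ad_s-c)$, which by~\eqref{se} interchanges $d_0$ and $g_0$, we get $z=0$.

In case (a) we may take $\eta=0$. If $\xi\neq0$, then $e_2=e_0$. So $v_2=0$, whence $Z=0$ and $h=-p_2=1-m$. Since $g_{\pm1}=Ad_{\pm1}=0$, \eqref{reci} gives $2md_0=0$, and again $z=0$.

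Thus $\tau_0$ is trivial on $K$, and in the same way so is $\tau_1$.

\smallskip
{\it Step 2: for every $z\in K$,}
\begin{equation}\label{vz}
2vz=(c-1)z+e_1z-pe_0z,\qquad 2v'z=(c-1)z+e_0z-pe_1z.
\end{equation}
Indeed, $(z,-z)=(1-f)(z,0)$ is a linear combination of differences $\hat e_i-\hat e_j$. By~\eqref{se}, $\ad_{\hat s}$ acts on such differences as $c+\hf(\theta+\theta^{-1})$. By Step 1, $\theta$ negates $(z,-z)$. Hence $sz=(c-1)z$. Step 1 also gives $e_{-1}z=\tau_0(e_1z)=e_1z$. As $2v=s+x-pe_0$, the first formula follows, and the second is its primed version.

\smallskip
{\it Step 3: case {\rm(a)} is impossible.} In this case $W_m$ and $W_2$ are spanned by vectors with two non-zero coordinates. Together with Step 1, this gives $K\subseteq V_0(e_0)\cap V_0(e_1)$.

Take $0\ne z\in K$. Then $vz\in K\cap V_2(e_0)=0$, so $c=1$ by~\eqref{vz}, and $\hat u\in W_0$ by Lemma~\ref{seress}. As $\dim W_0\le 2$, the vectors $(z,0)$ and $(0,z)$ span $W_0$. Hence $u,u'\in K$. So $G$ fixes $x=u+s$ and $x'=u'+s$, which means that all the $g_i$ vanish.

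Moreover, $x-x'=u-u'$ lies in $V_0(e_0)$. Applying $\pi$ gives $Z=1$, and applying $\ph$ then gives $h=2p-p_2=m-1$. Now~\eqref{rec} reads $-2kd_1=0$. So $e_2=e_0$, which contradicts $v_2=2v\neq0$.

\smallskip
{\it Step 4: case {\rm(b)} is impossible.} Here~\eqref{vz} reads $2vz=e_1z-2z$ and $2v'z=e_0z-2z$. Suppose that $K\cap V_2(e_0)=0$. Then the fusion law gives $vK\subseteq K\cap V_2(e_0)=0$, so $K\subseteq V_2(e_1)$. In turn, $v'K\subseteq K\cap(V_m(e_1)+V_0(e_1))=0$. So $K\subseteq V_2(e_0)$, a contradiction.

Hence $K$ contains a non-zero $y\in V_2(e_0)$, and similarly a non-zero $z\in V_2(e_1)$. As $\dim W_2\le2$, the vectors $(y,0)$ and $(0,z)$ span $W_2$, so $v,v'\in K$. Then $G$ fixes $x=2v-s$ and $x'=2v'-s$, and all the $g_i$ vanish. This is case (a), which has been excluded.
\end{proof}

\section{The non-symmetric case}\label{ns}

Assume now that $V$ is not symmetric. By Proposition~\ref{sym}, after interchanging $a_0$ and $a_1$ if necessary, we have $v=0$. Then $v_2=0$ by Lemma~\ref{t}, and $s=pe_0-x$ by~\eqref{sj}.

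Since $\tau_1$ fixes $s$, we have $g_1=2pd_1$. Since $e_0d_0=d_0$ and $xd_0=\frac m2d_0$, we have $sd_0=(p-\frac m2)d_0$. Comparing with~\eqref{sd}, we obtain
\begin{equation}\label{gd}
g_1=2pd_1,\qquad g_0=Bd_0,\qquad\text{where }B:=2p-k(2p'+1).
\end{equation}
Finally, $\pi'(s)=\pi'(e_0)=v'$ and $\pi'(x)=Z'v'$. Applying $\pi'$ to $s=pe_0-x$ therefore shows that
\begin{equation}\label{lin}
\text{if $v'\neq0$, then $Z'=p-1$, that is, $2p'+1=(k+1)p$.}
\end{equation}

\begin{lemma}\label{four}
All the $g_i$ vanish. In particular, $pd_1=0$.
\end{lemma}
\begin{proof}
Suppose that $g_0\neq0$, so that also $d_1\neq0$. By Lemma~\ref{jordan}, $p_2=-\hf$ and $g_0+g_2=d_1$. The vector $g_0=Bd_0$ is an eigenvector of $\ad_s$ with eigenvalue $p-\frac m2$. By~\eqref{sd} and~\eqref{gd}, $g_0=d_1+d_{-1}$ also has eigenvalue $c+p$. Hence $p=-\hf$. Next,
$$d_1=g_0+g_2=B(d_0+d_2)=Bg_1=-Bd_1,$$
so $B=-1$ and $p'=-\hf$. As $k+1\neq0$, \eqref{lin} forces $v'=0$. Then $-\hf e_0-x=s=-\hf e_1-x'$, that is, $e_{-1}=e_2$. Applying $\tau_1$ gives $e_3=e_0$. So $\tau_2$ interchanges $e_1$ and $e_0$, a contradiction.

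Thus $g_0=0$, and $e_{i+4}=e_i$ for all even $i$. By~\eqref{gd}, $g_{-3}=2pd_{-3}=2pd_1=g_1$. On the other hand, $e_3=\tau_2(e_1)=\tau_{-2}(e_1)=e_{-5}$, which says that $g_1+g_{-3}=0$. So $g_1=0$.
\end{proof}

\begin{lemma}\label{param}
We have $d_0\ne0$ and $v'\neq0$. Moreover, $p=0$ or $k=1$, and
\begin{equation}\label{p2}
p_2=(4-2k)pp'-1.
\end{equation}
The following products hold:
\begin{equation}\label{products}
\begin{gathered}
e_0e_{\pm1}=(p+1)e_0\pm\hf d_0,\qquad e_0e_2=(p_2+1)e_0,\\
e_1e_{-1}=2(p-1)(pe_0-x+x').
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
The first two products follow from~\eqref{sj}, since $v=v_2=0$ and $x_2=e_2$.

If $d_0=0$, then $e_0$ is an eigenvector of $\ad_{e_1}$. As $e_0^2=me_0$, the fusion law excludes the eigenvalues $2$ and $1$. So $a_0=a_1$ or $a_0a_1=0$, and in both cases $V$ is symmetric. Hence $d_0\neq0$, and $B=0$ by~\eqref{gd} and Lemma~\ref{four}.

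If $v'=0$, then everything proved so far in this section also holds with primes. So $d_1\neq0$ and $p'd_0=0$. Then $p=p'=0$ and $B=-k\neq0$, a contradiction. Hence $v'\ne0$, and~\eqref{lin} gives
$$0=B=p\big(2-k(k+1)\big)=pm(1-k).$$
So $p=0$ or $k=1$.

The primed version of~\eqref{rec} now reads $2(1-h')d_0=0$, so $h'=1$. The primed version of Proposition~\ref{key} then gives $1-h=4p(p'-p)$, which is~\eqref{p2}. Finally, the primed version of~\eqref{tt} becomes $t'=2(p-1)(s+x')-2x$, and this gives the last product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep the above notation.

\smallskip
{\it Case $p=0$.} By~\eqref{p2}, $p_2=-1$. The products~\eqref{products} and their images under $\tau_1$ show that $q_i\mapsto a_i$ defines a homomorphism from $Q_2(\bt)$ onto $V$.

Suppose that $\sum_{i=-1}^2\xi_ie_i=0$, with the $\xi_i$ not all zero. We have $d_0\neq0$, and $d_1\neq0$ because $e_0e_2=0$. Applying $\tau_0$ and $\tau_1$ therefore gives $\xi_{-1}=\xi_1$ and $\xi_0=\xi_2$, so that $\xi_0x'+\xi_1x=0$. As $Z'=-1$ and $v'\neq0$, applying $\pi'$ gives $\xi_0=\xi_1$. Applying $\ph$ then gives $\frac m2+1=0$.

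So either the kernel is zero, or $\bt=-\hf$ and the kernel is spanned by $q_{-1}+q_0+q_1+q_2$. Thus (1) holds.

\smallskip
{\it Case $p\neq0$.} By Lemmas~\ref{four} and~\ref{param}, $e_2=e_0$ and $k=1$. Hence $\bt=\frac13$ and $p_2=m-1=2$. By~\eqref{lin}, $p'=p-\hf$, and~\eqref{p2} becomes
$$(2p-3)(p+1)=0.$$
Suppose that $p=-1$. Then $e_1e_{-1}=2(e_1+e_{-1})$ by~\eqref{products}. So $y:=e_{-1}-2e_1$ lies in $V_2(e_1)$ and satisfies $y^2=-5y-6e_1$. It is non-zero, because $\pi'(y)=2Z'v'=-4v'$. The fusion law now forces $5=0$ in $\F$, in which case $-1=\frac32$.

Thus $p=\frac32$ in every characteristic, and~\eqref{products} reads
$$a_0a_{\pm1}=\tfrac56a_0\pm\tfrac16(a_1-a_{-1}),\qquad a_1a_{-1}=\tfrac56a_0-\tfrac16(a_1+a_{-1}).$$
The idempotents $b_0,\ \one-b_1,\ \one-b_{-1}$ form a basis of $3C(\frac13)$ and satisfy the same relations. So $V$ is a quotient of $3C(\frac23,\frac13)$.

It remains to see that $\dim V=3$. The automorphism $\tau_0$ fixes $e_0$ and $x$ and negates $d_0\neq0$, so it suffices to exclude $x=\xi e_0$ with $\xi\in\F$. In that case $\pi'$ would give $\xi=Z'=\hf$, and $\ph$ would then give $\frac52=\frac32$, which is false. Hence (2) holds.
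\end{proof}

\end{document}
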